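\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\blkdiag}{blkdiag}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\matR}{\mathbb{R}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\dotprod}[2]{\langle #1,#2\rangle}
\newcommand{\est}[1]{\widehat{#1}}
\newcommand{\Atil}{\widetilde{A}}
\newcommand{\Dtil}{\widetilde{D}}
\newcommand{\Pitil}{\widetilde{\Pi}}
\newcommand{\xtil}{\widetilde{x}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\ones}{\mathbf{1}}

\title{An elementary proof of the error bound for total variation penalized
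learning of a network of linear dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each node of a connected graph carries a linear dynamical system,
and that one trajectory of each system is observed. Donnat, Klopp and Tyagi
proved a non-asymptotic error bound for estimating all the system matrices by
least squares with a total variation penalty. Their proof relies on a theorem
on suprema of chaos processes, the majorizing measure theorem, and
concentration inequalities for self-normalized martingales and quadratic
forms. We give a short, self-contained proof which invokes none of these. It
rests on one inequality for Gaussian bilinear forms, proved in a few lines, and
on a union bound over binary digits. The error bound is unchanged, and one of
the three sample-size conditions of the original theorem turns out to be
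unnecessary.
\end{abstract}

\section{Introduction}\label{sec:intro}
A linear dynamical system (LDS) generates states $x_t\in\matR^d$ through the
recursion $x_{t+1}=A^*x_t+\eta_{t+1}$, where the noise $\eta_t$ is not
observed. Recovering $A^*$ from a trajectory of length $T$ is a basic task in
control and in time-series analysis. For a single stable system, least squares
achieves a spectral norm error of order $\sqrt{d/T}$ once $T$ is large compared
with $d$ (\cite{Simchowitz18,Sarkar19,Jedra20}). When trajectories are shorter
than this, one can hope to compensate by observing many similar systems.

\subsection{Learning multiple LDSs with a total variation (TV) penalty}
Let $G=([m],\calE)$ be a connected undirected graph with $m\ge2$. Node $l$
carries the system
\begin{equation}\label{eq:model}
 x_{l,t+1}=A_l^*x_{l,t}+\eta_{l,t+1};\qquad t=0,\dots,T,\quad x_{l,0}=0,
\end{equation}
where the $\eta_{l,t}$ are independent standard Gaussian vectors in $\matR^d$.
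Donnat, Klopp and Tyagi \cite{DKT25} estimate $A_1^*,\dots,A_m^*$ by minimizing
\begin{equation}\label{eq:estimator}
 \frac1{2m}\sum_{l=1}^m\sum_{t=1}^T\norm{x_{l,t+1}-A_lx_{l,t}}_2^2
 +\lambda\sum_{\{l,l'\}\in\calE}\norm{\vect(A_l-A_{l'})}_1 .
\end{equation}
Their main theorem bounds the error of this estimator with high probability.
On well connected graphs, and for matrices which differ little across edges, it
gives consistency as $m\to\infty$ with $T$ fixed.

\paragraph{Contributions.}
We give a simpler proof of that theorem, restated below as
Theorem~\ref{thm:main}. As in \cite{DKT25}, two probabilistic facts are needed:
a bound on the correlation between noise and design, and a restricted
eigenvalue (RE) inequality. The simplifications are as follows.
\begin{itemize}
\item Both facts are derived from a single tail bound for Gaussian bilinear
forms (Proposition~\ref{prop:tail}). Its proof uses a rotation, the Gaussian
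moment generating function, and the inequalities of Jensen, Cauchy--Schwarz and
Markov. No martingales appear.

\item The RE inequality is proved in one piece (Lemma~\ref{lem:RE}). We encode
the average of a signal and its edge differences as one vector in an $\ell_1$
ball, and reveal that vector one binary digit at a time
(Proposition~\ref{prop:uniform}). This explicit chain makes $\gamma_2$
functionals and Gaussian widths unnecessary.

\item Since the average and the differences are treated together, there is no
cross term between them to control. The third condition of
\cite[Theorem 1]{DKT25}, which limits how much the controllability Gramians may
vary over the nodes, can therefore be dropped.
\end{itemize}

\subsection{Related work}\label{subsec:related}
The only earlier proof of Theorem~\ref{thm:main} that we know of is the
original one. It has five lemmas. Two of them bound the noise, by adapting the
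self-normalized martingale argument of \cite{Abbasi11} and combining it with
the tail bound of \cite{Hsu12}. The other three give the RE inequality, after
the error has been split into a part which is constant over the nodes and a
remainder. Each part is handled by the chaos theorem of Krahmer, Mendelson and
Rauhut \cite{KMR14} together with the majorizing measure theorem, and the cross
term by the Hanson--Wright inequality. From \cite{DKT25} we keep the
representation of the design as a linear image of the noise. We also keep the
deterministic part of the argument, which is standard for the lasso and goes
back to \cite{HR16} for TV denoising.

Lower bounds on a quadratic form with an $\ell_1$ remainder, as in
Lemma~\ref{lem:RE}, were obtained in \cite{RWY10} for independent Gaussian rows
and in \cite{BM15} for stable autoregressions. Working with one row of the
system matrix at a time is customary in the latter setting
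(\cite{BM15,MB16}). Chaining functionals have also been used for block-diagonal
designs with i.i.d.\ entries in each block (\cite{EYRW15}), and recently for a
structured LDS with missing observations (\cite{RTW26}).

Our two Gaussian propositions are built from known ideas.
\begin{itemize}
\item Proposition~\ref{prop:tail} is a self-normalized inequality in the sense
of \cite{PKL04}. Normalizing by an observed variance plus its expectation is
familiar from \cite{BT08}; see \cite{KS19} for general functions of independent
variables. The rotation in our proof is the usual device for decoupling a
Gaussian chaos (cf.\ \cite{AG93}).

\item Up to constants, the statement of Proposition~\ref{prop:uniform} follows
from \cite{KMR14} and the majorizing measure theorem, so what we add is a short
direct proof. Two of its steps come from \cite{KMR14}: extracting the operator
norm of an increment, and bounding the supremum in terms of itself. Sharp
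chains for the $\ell_1$ ball were constructed by Talagrand
\cite[\S8]{Tal96} and, in an elementary way through sparse vectors, by van
Handel \cite[\S3.2]{vH18}. Our chain is a variant of the latter in which dyadic
rounding, itself an old device (see e.g.\ \cite{BL06}), replaces the nets.
\end{itemize}

\section{Problem setup and results}\label{sec:setup}
\subsection{Notation}
For matrices, $\norm{\cdot}_2$ and $\norm{\cdot}_F$ are the spectral and
Frobenius norms, $\dotprod{M}{N}=\Tr(M^\top N)$, and $M^\dagger$ is the
pseudoinverse. The map $\vect$ stacks columns, and $\otimes$ is the Kronecker
product. We write $e_i$ for the coordinate vectors, $\ones_m$ for the vector of
$m$ ones, and $(u)_\calS$ for the coordinates of $u$ indexed by $\calS$.

\subsection{Setup and preliminaries}
Put $X_l=[x_{l,1}\cdots x_{l,T}]$ and $Q=\blkdiag(X_l^\top\otimes I_d)_{l=1}^m$.
Stack the vectors $\vect(A_l^*)$ into $a^*\in\matR^{md^2}$. Likewise stack
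$x_{l,t+1}$ and $\eta_{l,t+1}$, for $l\in[m]$ and $t\in[T]$, into $\xtil$ and
$\eta$. Then $\xtil=Qa^*+\eta$. Let $D\in\matR^{\abs{\calE}\times m}$ be an
oriented incidence matrix of $G$, and let $\Dtil=D\otimes I_{d^2}$. Minimizing
\eqref{eq:estimator} amounts to choosing
\begin{equation}\label{eq:vecform}
 \est a\in\operatorname*{argmin}_{a\in\matR^{md^2}}
 \Big\{\frac1{2m}\norm{\xtil-Qa}_2^2+\lambda\norm{\Dtil a}_1\Big\}.
\end{equation}

The dynamics enter the result through the matrices
\[
 G_l=\expec[X_lX_l^\top]=\sum_{t=1}^T\sum_{k=0}^{t-1}(A_l^*)^k((A_l^*)^k)^\top,
 \qquad
 \Atil_l^*=\begin{bmatrix}
 I_d&&&\\ A_l^*&I_d&&\\ \vdots&\ddots&\ddots&\\ (A_l^*)^{T-1}&\cdots&A_l^*&I_d
 \end{bmatrix}.
\]
Set $\Gbar=\frac1m\sum_lG_l$, $g=\max_{l,k}(G_l)_{kk}$ and
$\beta=\max_l\norm{\Atil_l^*}_2$. Clearly $\beta\ge1$ and $G_l\succeq TI_d$. In
particular, $g\ge T$ and $\Tr(\Gbar)\ge T$.

\subsection{Graph--geometry parameters}
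The \emph{inverse scaling factors} $\mu$ and $\mu'$ are the largest $\ell_2$
norm of a column and of a row of $D^\dagger$, respectively. The
\emph{compatibility factor} of a nonempty set $\calS\subseteq[d^2\abs{\calE}]$
is the largest number $\kappa_\calS$ for which
\begin{equation}\label{eq:compat}
 \norm{(\Dtil h)_\calS}_1\le\frac{\sqrt{\abs{\calS}}}{\kappa_\calS}\norm h_2
 \qquad\text{for all }h\in\matR^{md^2}.
\end{equation}
By convention $\kappa_\emptyset=1$.

\subsection{Main result}
Given $\calS$, $r>0$ and $\delta\in(0,1)$, let
\[
 R=1+4\frac{\sqrt{\abs{\calS}}}{\kappa_\calS}
   +\frac4r\norm{(\Dtil a^*)_{\calS^c}}_1,
 \qquad \zeta=K_1\Tr(\Gbar)\log(1/\delta),
\]
and define
\begin{align*}
 F_1&=\sqrt2\,(\zeta+1)^{1/2}
      \Big(\log(1/\delta)+\frac{d^2}{2}\log(\zeta+1)\Big)^{1/2},\\
 F_2&=K_2\,\mu\sqrt g\,\log(d^2\abs{\calE}/\delta),\\
 F_3&=K_3\,\beta^2\Big[(\mu'R)^2\log(d^2\abs{\calE})
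      +\mu'R\sqrt{T\log(d^2\abs{\calE})}+\sqrt T\Big].
\end{align*}
These are the quantities $F_1,F_2,F_3$ of \cite{DKT25}, where $K_1,K_2>0$ and
$K_3\ge1$ are unspecified absolute constants. We allow them to take any such
values.

\begin{theorem}\label{thm:main}
For suitable constants $c\in(0,1/6)$ and $c_1\in(0,1)$, depending only on $K_1$
and $K_2$, the following holds for all $\delta\in(0,c_1)$, $v\ge1$, $r>0$ and
$\calS\subseteq[d^2\abs{\calE}]$. Assume that
$\lambda\ge\frac2m\max\{F_1,F_2\}$ and that
\begin{enumerate}
\item $F_3\sqrt v\le cT$,
\item $\frac{\beta^2}{m}(\sqrt{mT}+d)(d+v)\le cT$.
\end{enumerate}
Then, with probability at least $1-e^{-v}-\delta$, every solution of
\eqref{eq:vecform} satisfies
\begin{equation}\label{eq:main}
 \norm{\est a-a^*}_2\le
 \frac{2m\lambda}{T}\Big(1+3\frac{\sqrt{\abs{\calS}}}{\kappa_\calS}\Big)
 +\sqrt{8\frac{\lambda m}{T}\norm{(\Dtil a^*)_{\calS^c}}_1}+r .
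\end{equation}
\end{theorem}

Theorem~1 of \cite{DKT25} asserts \eqref{eq:main} with probability at least
$1-4e^{-c'\sqrt v}-\delta$, under these hypotheses and a third condition
involving the dispersion $\Delta_G$ of the matrices $G_l$. It is therefore
contained in Theorem~\ref{thm:main}, with $c'=1$.

\begin{remark}[What the proof uses]\label{rem:conditions}
Keep only the third or only the second term of $F_3$ in Condition~1, and only
the term $\sqrt{mT}$ in Condition~2. Squaring, and using $\beta^2\le\beta^4$,
we obtain
\begin{equation}\label{eq:sample}
 \beta^2\max\Big\{v,\ \ (\mu'R)^2\,v\log(d^2\abs{\calE}),\ \
 \frac{(d+v)^2}{m}\Big\}\le c^2T .
\end{equation}
The two conditions are used only through \eqref{eq:sample}. So $T$ need only
scale with $\beta^2$, where Conditions 1 and 2 ask for $\beta^4$.
\end{remark}

\begin{remark}[Noise distribution]
We work with Gaussian noise, the setting in which \cite[Theorem 1]{DKT25} is
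stated and proved. That paper remarks that its results extend to subgaussian
noise. Our proof uses rotation invariance, and we make no claim about this
extension.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We first deduce the theorem from two lemmas, which are proved in
Sections~\ref{subsec:tail}--\ref{subsec:uniform}. The first one controls the
noise.

\begin{lemma}[Noise term]\label{lem:noise}
Suppose that \eqref{eq:sample} holds and $\delta<c_1$, where $c$ and $c_1$ are
small enough in terms of $K_1,K_2$. Then, with probability at least $1-\delta$,
\[
 \dotprod{\eta}{Qh}\le F_1\norm h_2+F_2\norm{\Dtil h}_1
 \qquad\text{for all }h\in\matR^{md^2}.
\]
\end{lemma}

Work on this event, and put $h=\est a-a^*$ and
$b=\norm{(\Dtil a^*)_{\calS^c}}_1$. Comparing the objective in
\eqref{eq:vecform} at $\est a$ and at $a^*$, and then using
Lemma~\ref{lem:noise} and the triangle inequality, we get
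\begin{align*}
 \frac{\norm{Qh}_2^2}{m\lambda}
 &\le\frac{2\dotprod{\eta}{Qh}}{m\lambda}
   +2\big(\norm{\Dtil a^*}_1-\norm{\Dtil\est a}_1\big)\\
 &\le\norm h_2+\norm{\Dtil h}_1
   +2\big(\norm{(\Dtil h)_\calS}_1-\norm{(\Dtil h)_{\calS^c}}_1+2b\big).
\end{align*}
By \eqref{eq:compat}, this gives
\begin{equation}\label{eq:basic}
 \frac{\norm{Qh}_2^2}{m\lambda}+\norm{(\Dtil h)_{\calS^c}}_1
 \le\Big(1+3\frac{\sqrt{\abs{\calS}}}{\kappa_\calS}\Big)\norm h_2+4b .
\end{equation}
We may assume $\norm h_2>r$, since \eqref{eq:main} is trivial otherwise. Then
\eqref{eq:basic} and \eqref{eq:compat} imply
\begin{equation}\label{eq:cone}
 \norm{\Dtil h}_1\le R\norm h_2 .
\end{equation}

\paragraph{RE analysis.}
The second lemma bounds $\norm{Qh}_2$ from below. It requires no condition on
$T$.

\begin{lemma}[RE inequality]\label{lem:RE}
Let $v\ge1$, $\Lambda=v+\log(d\abs{\calE})$ and $C_0=16000$. With probability
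at least $1-e^{-v}$,
\[
 \norm{Qh}_2^2\ge\frac{3T}{4}\norm h_2^2
 -C_0\beta^2\Lambda\Big(\frac dm\norm h_2^2+(\mu')^2\norm{\Dtil h}_1^2\Big)
 \qquad\text{for all }h\in\matR^{md^2}.
\]
\end{lemma}

\paragraph{Putting everything together.}
Since $\abs{\calE}\le m^2$ and $\log m\le\sqrt m$, we have
$d\Lambda\le dv+d^2+2d\sqrt m\le2(d+v)^2+m$. Hence \eqref{eq:sample} gives
$\beta^2\Lambda d/m\le3c^2T$. For $h=\est a-a^*$ we also have
\[
 \beta^2\Lambda(\mu')^2\norm{\Dtil h}_1^2\le3c^2T\norm h_2^2 .
\]
If $d\abs{\calE}\ge2$, this follows from \eqref{eq:cone} and \eqref{eq:sample},
because $\Lambda\le3v\log(d^2\abs{\calE})$. Otherwise $d=1$, $m=2$ and
$\mu'=1/2$, and it follows from
$(\mu')^2\norm{\Dtil h}_1^2\le\frac dm\norm h_2^2$.

Take $c^2\le1/(24C_0)$. On the event of Lemma~\ref{lem:RE} we then have
$\norm{Qh}_2^2\ge\frac T2\norm h_2^2$, and \eqref{eq:basic} yields
\[
 \norm h_2^2\le
 \frac{2m\lambda}{T}\Big(1+3\frac{\sqrt{\abs{\calS}}}{\kappa_\calS}\Big)\norm h_2
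 +\frac{8m\lambda}{T}\,b .
\]
For nonnegative numbers, $y^2\le\alpha y+\gamma$ implies
$y\le\alpha+\sqrt\gamma$. This proves \eqref{eq:main}. \qed

\subsection{A tail bound for Gaussian bilinear forms}\label{subsec:tail}
Both lemmas come from the next inequality. Its useful feature is that $\theta$
may be arbitrarily large.

\begin{proposition}\label{prop:tail}
Let $\xi$ be a standard Gaussian vector, let $M,N$ be fixed matrices of equal
size, and let $\theta,\tau>0$. With probability at least $1-2e^{-\tau}$,
\[
 \big|\dotprod{M\xi}{N\xi}-\dotprod MN\big|
 \le\theta\norm M_2^2\big(\norm{N\xi}_2^2+\norm N_F^2\big)+\frac\tau\theta .
\]
\end{proposition}

\begin{proof}
We claim that every square matrix $B$ satisfies
\begin{equation}\label{eq:mgf}
 \expec\exp\big(\xi^\top B\xi-\Tr B-\norm{B\xi}_2^2-\norm B_F^2\big)\le1 .
\end{equation}
Let $\xi'$ be an independent copy of $\xi$. The exponent in \eqref{eq:mgf}
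equals $\expec[Y\mid\xi]$, where
\[
 Y=\xi^\top B\xi-\xi'^\top B\xi'-\norm{B\xi}_2^2-\norm{B\xi'}_2^2 .
\]
The vectors $y=(\xi+\xi')/\sqrt2$ and $y'=(\xi-\xi')/\sqrt2$ are again
independent and standard Gaussian, and
\[
 Y=\big(y^\top By'-\norm{By'}_2^2\big)+\big(y'^\top By-\norm{By}_2^2\big).
\]
The two brackets have the same law. By Jensen and Cauchy--Schwarz, the left
side of \eqref{eq:mgf} is at most
$\expec e^Y\le\expec\exp(2y^\top By'-2\norm{By'}_2^2)$. Integrating over $y$
first shows that the last expectation equals $1$, which proves the claim.

Now apply Markov's inequality to \eqref{eq:mgf} with $B=\pm\theta M^\top N$,
use $\norm{B\xi}_2\le\theta\norm M_2\norm{N\xi}_2$ and
$\norm B_F\le\theta\norm M_2\norm N_F$, and divide by $\theta$.
\end{proof}

To apply this to \eqref{eq:model}, collect all the $\eta_{l,t}$, for $l\in[m]$
and $t\in[T+1]$, into one standard Gaussian vector $\xi$. Identify
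$h\in\matR^{md^2}$ with $d\times d$ matrices $H_1,\dots,H_m$, in the same way
as for $a^*$. The $l$th block of $Qh$ is
\[
 \vect(H_lX_l)=(I_T\otimes H_l)\,\Atil_l^*\,
 (\eta_{l,1}^\top,\dots,\eta_{l,T}^\top)^\top .
\]
Thus $Qh=P_h\xi$, where the deterministic matrix $P_h$ is block diagonal and
linear in $h$. It satisfies
\begin{equation}\label{eq:P}
 \norm{P_h}_2\le\beta\max_l\norm{H_l}_2,\qquad
 \norm{P_h}_F^2=\expec\norm{Qh}_2^2=\sum_l\Tr(H_lG_lH_l^\top)\ge T\norm h_2^2 .
\end{equation}

\subsection{Proof of Lemma \ref{lem:noise}}\label{subsec:noise}
\paragraph{A fixed direction.}
Fix $h\ne0$ and $\tau>0$. Proposition~\ref{prop:tail} with $M=N=P_h$ and
$\theta=1/(2\norm{P_h}_2^2)$ gives, after rearranging,
\[
 \norm{P_h\xi}_2^2+\norm{P_h}_F^2\le
 V:=4\big(\norm{P_h}_F^2+\tau\norm{P_h}_2^2\big).
\]
Next, $\eta=J\xi$ for a matrix $J$ which selects coordinates, so $\norm J_2=1$.
Moreover $\dotprod J{P_h}=\expec\dotprod\eta{Qh}=0$, because $\eta_{l,t+1}$ is
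independent of $x_{l,t}$. Apply Proposition~\ref{prop:tail} again, with $M=J$,
$N=P_h$ and $\theta=\sqrt{\tau/V}$. Altogether, with probability at least
$1-4e^{-\tau}$,
\begin{equation}\label{eq:fixed}
 \dotprod\eta{Qh}^2\le4\tau V
 =16\tau\big(\norm{P_h}_F^2+\tau\norm{P_h}_2^2\big).
\end{equation}

\paragraph{All directions.}
Let $\Pitil=\frac1m\ones_m\ones_m^\top\otimes I_{d^2}$. As $G$ is connected,
$h=\Pitil h+\Dtil^\dagger\Dtil h$ for every $h$. It is therefore enough to show
that
\[
 \norm{\Pitil Q^\top\eta}_2\le F_1\qquad\text{and}\qquad
 \norm{(\Dtil^\dagger)^\top Q^\top\eta}_\infty\le F_2 ,
\]
each with probability at least $1-\delta/2$. We use \eqref{eq:fixed} for
vectors $h=s\otimes\vect(e_ie_k^\top)$ with $s\in\matR^m$ and $i,k\in[d]$. For
these, \eqref{eq:P} gives $\norm{P_h}_F^2=\sum_ls_l^2(G_l)_{kk}$ and
$\norm{P_h}_2\le\beta\norm s_\infty$. Write $\omega=\log(1/\delta)$, and take
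$c_1\le e^{-3}$, so that $\omega\ge3$.

For $s=\ones_m/\sqrt m$, these $d^2$ vectors form an orthonormal basis of the
range of $\Pitil$. Take $\tau=\log(8d^2/\delta)\le\omega+3d$ and sum
\eqref{eq:fixed} over $i,k$. By \eqref{eq:sample} we have
$\beta^2d^2/m\le c^2\Tr(\Gbar)$. Also $d\tau\le2d^2\omega$ and
$\tau^2\le2\omega^2+6d^2\omega$. So, with probability at least $1-\delta/2$,
\[
 \norm{\Pitil Q^\top\eta}_2^2\le16\Tr(\Gbar)\,(d\tau+c^2\tau^2)
 \le\omega\Tr(\Gbar)\,(32c^2\omega+48d^2).
\]
Since $F_1^2\ge K_1\omega\Tr(\Gbar)\big(2\omega+d^2\log(1+K_1\omega)\big)$, the
right side is at most $F_1^2$ when $c$ and $c_1$ are small enough.

When $s$ ranges over the columns of $D^\dagger$, we obtain the
$d^2\abs{\calE}$ columns of $\Dtil^\dagger$. Put
$\omega'=\log(d^2\abs{\calE}/\delta)$ and $\tau=\omega'+\log8\le2\omega'$. Here
$\norm s_\infty\le\norm s_2\le\mu$, and $\beta^2\le c^2g$ by \eqref{eq:sample}.
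So, with probability at least $1-\delta/2$,
\[
 \norm{(\Dtil^\dagger)^\top Q^\top\eta}_\infty^2
 \le16\mu^2g\,(\tau+c^2\tau^2)
 \le\Big(\frac{32}{\omega}+64c^2\Big)\mu^2g\,(\omega')^2 .
\]
This is at most $F_2^2=K_2^2\mu^2g\,(\omega')^2$ when $c$ and $c_1$ are small
enough. \qed

\subsection{Proof of Lemma \ref{lem:RE}}\label{subsec:RE}
The lemma follows by a change of variables from the next statement, which
involves neither the graph nor the dynamics.

\begin{proposition}\label{prop:uniform}
Let $\xi$ be a standard Gaussian vector. Let the matrix $M_w$ depend linearly
on $w\in\matR^p$, with $\norm{M_w}_2\le L\norm w_2$ for some $L>0$ and all $w$.
For $v\ge1$, with probability at least $1-e^{-v}$,
\[
 \big|\norm{M_w\xi}_2^2-\norm{M_w}_F^2\big|
 \le\frac14\norm{M_w}_F^2+2000\,L^2(v+\log p)\norm w_1^2
 \qquad\text{for all }w\in\matR^p .
\]
\end{proposition}

\paragraph{Reduction to one row.}
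Given $h$ and $i\in[d]$, let $h^{(i)}$ have blocks $e_1e_i^\top H_l$. Each of
$\norm{Qh}_2^2$, $\norm h_2^2$ and $\norm{\Dtil h}_1$ is the sum over $i$ of
the same quantity for $h^{(i)}$. In particular
$\sum_i\norm{\Dtil h^{(i)}}_1^2\le\norm{\Dtil h}_1^2$. So the inequality of
Lemma~\ref{lem:RE} for $h$ follows by adding those for the $h^{(i)}$, and we
need only consider blocks $H_l=e_1z_l^\top$ with $z_l\in\matR^d$.

\paragraph{Change of variables.}
Let $p=d(\abs{\calE}+1)$. For $w=(w_0,w_1,\dots,w_{\abs{\calE}})\in\matR^p$,
with each $w_j\in\matR^d$, let $h(w)$ have blocks $e_1z_l(w)^\top$, where
\[
 z_l(w)=w_0+\frac1{\mu'}\sum_{j=1}^{\abs{\calE}}(D^\dagger)_{lj}\,w_j .
\]
Cauchy--Schwarz and the definition of $\mu'$ give
$\norm{z_l(w)}_2\le\sqrt2\norm w_2$. By \eqref{eq:P},
Proposition~\ref{prop:uniform} applies to $M_w=P_{h(w)}$ with $L^2=2\beta^2$.
As $v+\log p\le2\Lambda$, we obtain with probability at least $1-e^{-v}$
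\begin{equation}\label{eq:REw}
 \norm{Qh(w)}_2^2\ge\frac{3T}4\norm{h(w)}_2^2-8000\,\beta^2\Lambda\norm w_1^2
 \qquad\text{for all }w .
\end{equation}
Given $h$ with blocks $e_1z_l^\top$, choose $w_0=\frac1m\sum_lz_l$ and
$w_j=\mu'\sum_lD_{jl}z_l$ for $j\ge1$. Then $h(w)=h$, because
$D^\dagger D=I_m-\frac1m\ones_m\ones_m^\top$. Moreover,
\[
 \norm w_1^2\le\Big(\sqrt{d/m}\,\norm h_2+\mu'\norm{\Dtil h}_1\Big)^2
 \le2\Big(\frac dm\norm h_2^2+(\mu')^2\norm{\Dtil h}_1^2\Big).
\]
Substituting this in \eqref{eq:REw} proves the lemma. \qed

\subsection{Proof of Proposition \ref{prop:uniform}}\label{subsec:uniform}
By scaling we may take $L=1$. Put $\sigma^2=2^{10}\big(v+6+2\log(2p)\big)$ and
\[
 Z(w)=\norm{M_w\xi}_2^2-\norm{M_w}_F^2,\qquad
 \calK=\{w:\norm w_1\le1,\ \norm{M_w}_F\le\sigma\},\qquad
 Z^*=\max_{w\in\calK}\abs{Z(w)} .
\]
The set $\calK$ is compact and convex. Hence $Z^*$ is finite, and the Euclidean
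projection $\pi$ onto $\calK$ is $1$-Lipschitz. We will show that
$Z^*\le\sigma^2/5$ with probability at least $1-e^{-v}$. This suffices: by
homogeneity it gives
$\abs{Z(w)}\le\frac15\max\{\norm{M_w}_F^2,\sigma^2\norm w_1^2\}$ for all $w$,
and $\sigma^2/5\le2000(v+\log p)$.

\paragraph{Adding one digit.}
Fix a finite string $(\varepsilon_1,\dots,\varepsilon_j)$ of vectors in
$\{-1,0,1\}^p$. Write $n_i=\norm{\varepsilon_i}_1$ and
$u_i=\pi\big(\sum_{k\le i}2^{-k}\varepsilon_k\big)$, so that $u_0=0$. With
$M=M_{u_j-u_{j-1}}$ and $N=M_{u_j+u_{j-1}}$, we have
\[
 Z(u_j)-Z(u_{j-1})=\dotprod{M\xi}{N\xi}-\dotprod MN .
\]
Since $\pi$ is $1$-Lipschitz, $\norm M_2^2\le4^{-j}n_j$. Since
$(u_j+u_{j-1})/2\in\calK$, we also have
$\norm{N\xi}_2^2+\norm N_F^2\le4(2\sigma^2+Z^*)$. Apply
Proposition~\ref{prop:tail} with
\[
 \theta=\frac{2^j}{64},\qquad
 \tau=\tau_j:=v+\sum_{i\le j}\big(3+n_i\log(2p)\big).
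\]
Outside an event of probability at most $2e^{-\tau_j}$, it gives
\begin{equation}\label{eq:step}
 \abs{Z(u_j)-Z(u_{j-1})}\le
 2^{-j}n_j\,\frac{2\sigma^2+Z^*}{16}+64\cdot2^{-j}\tau_j .
\end{equation}
Now
\[
 \sum_{\varepsilon\in\{-1,0,1\}^p}e^{-3}(2p)^{-\norm\varepsilon_1}
 =e^{-3}(1+1/p)^p\le e^{-2}.
\]
So the failure probabilities, summed over all strings of all lengths, total at
most $2e^{-v}\sum_{j\ge1}e^{-2j}\le e^{-v}$. Assume from now on that
\eqref{eq:step} holds for every string.

\paragraph{Summing over the digits.}
Let $w\in\calK$. Expand the absolute value of each coordinate in base two
(writing $1=0.111\ldots$), and attach the sign of the coordinate to its digits.
This gives $w=\sum_{j\ge1}2^{-j}\varepsilon_j$ with
$\varepsilon_j\in\{-1,0,1\}^p$ and
\[
 \sum_{j\ge1}2^{-j}n_j=\norm w_1\le1,\qquad
 \sum_{j\ge1}2^{-j}\tau_j=v+\sum_{i\ge1}2^{1-i}\big(3+n_i\log(2p)\big)
 \le2^{-10}\sigma^2 .
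\]
Furthermore $u_j\to\pi(w)=w$ and $Z(u_0)=0$. Summing \eqref{eq:step} over $j$
therefore yields
\[
 \abs{Z(w)}\le\frac{2\sigma^2+Z^*}{16}+\frac{\sigma^2}{16}.
\]
Maximizing over $w\in\calK$ gives $15Z^*\le3\sigma^2$, as required. \qed

\end{document}
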